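\documentclass[pra,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\stmt}[1]{\medskip\noindent\textbf{#1.}\ }
\newcommand{\pf}{\smallskip\noindent\textit{Proof.}\ }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{Quantum lattice gas collide operator for Bose-Einstein condensates of any spin\\ and the limits of closed-form nonlinear evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A unitary collide operator is constructed in closed form for the complete contact interaction of a Bose-Einstein condensate of any integer spin $f$. It is symplectic, conserves density and longitudinal magnetization, and can be composed to any order of accuracy. It is exact for $f\le 2$. The loss of exactness at higher spin is shown to be a property of the dynamics. The spin-3 contact flow is integrable if and only if the scattering lengths obey $11a_2-18a_4+7a_6=0$. For every $f\ge3$, an explicit criterion proves nonintegrability on an open dense set of scattering lengths of full measure.
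\end{abstract}

\maketitle

\section{Introduction}

In an optical trap, all $2f+1$ Zeeman levels of an atom can take part in a Bose-Einstein condensate (BEC) \cite{KU}. Alkali atoms provide $f=1$ and $f=2$. Chromium provides a spinor condensate with $f=3$ \cite{Cr}, and erbium and dysprosium, with $f=6$ and $f=8$, have also been condensed \cite{Er,Dy}. A lattice simulation of such a gas alternates free motion with a local nonlinear collision. The collision is applied at every site and time step, so one wants a formula for it that respects the conservation laws.

Yepez \cite{Yepez} gave a closed-form unitary collide operator for $f=2$ within a quantum lattice gas model. It is built from Euler identities and is matched to the true evolution at first order in the coupling. Symes and Blakie \cite{SB}, extending work on spin 1 \cite{SMB}, then solved the spin-2 collision exactly. Their solution holds for any $f$ provided that only the density, spin-density and singlet-pair terms are kept. The general-spin integrator of Ref.~\cite{JAP} keeps the same three contact terms, and the recent high-order schemes of Ref.~\cite{Liu} treat spin 2. A spin-$f$ gas, however, has $f+1$ couplings. Symes and Blakie left open the treatment of the remaining $f-2$.

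This communication addresses those couplings, with three results.
\begin{enumerate}
\item For every $f$ and all scattering lengths there is a closed-form, unitary, symplectic collide operator. Its error is bounded in proportion to the remaining couplings (Theorem 1).
\item For every $f\ge3$ the collision is nonintegrable, except possibly on an explicit closed set of scattering lengths of measure zero (Theorem 2).
\item For $f=3$ the classification is complete. The Symes-Blakie interactions are the only integrable ones (Theorem 3).
\end{enumerate}

The spin-3 condition is known from the quantum problem as the condition for conservation of seniority, under which the spectrum is solvable \cite{VH}. What is proved here is that no other coupling gives an integrable mean-field flow. The proof uses the differential Galois method of Morales-Ruiz and Ramis \cite{MR}, which has been applied to an SU(3) model \cite{SK} and to stationary Bose-Fermi mixtures \cite{CG}. The main new step is an exact reduction of part of the Bogoliubov equations to a $2\times2$ system, valid at every spin $f\ge3$.

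\section{Spinor BECs}

Set $\hbar=1$ and let $\varphi=(\varphi_f,\dots,\varphi_{-f})^{\rm T}$ be the mean field. The general rotationally invariant contact energy density is \cite{KU}
\begin{equation}\label{H}
H=\frac12\sum_{J=0,2,\dots,2f}g_J\sum_{M=-J}^{J}|A_{JM}|^2,\qquad
A_{JM}=\sum_{m+m'=M}\langle fm,fm'|JM\rangle\varphi_m\varphi_{m'} .
\end{equation}
Here $g_J=4\pi a_J/m_a$, with real scattering lengths $a_J$ and atomic mass $m_a$. The Gross-Pitaevskii equation is $i\partial_t\varphi=-\nabla^2\varphi/2m_a+\partial H/\partial\varphi^*$. Its local part,
\begin{equation}\label{flow}
i\dot\varphi=\partial H/\partial\varphi^*,
\end{equation}
will be called the contact flow.

Write $\rho=\varphi^\dagger\varphi$, $\bm F=\varphi^\dagger\bm f\varphi$ and $S=\sum_m(-1)^m\varphi_m\varphi_{-m}$, where $\bm f$ is the vector of spin matrices. The family solved in Ref.~\cite{SB} is
\begin{equation}\label{Hsol}
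H_{\rm sol}=\tfrac12\left(c_0\rho^2+c_1\bm F^2+c_2|S|^2\right),
\end{equation}
for which $g_J=c_0+c_1[\tfrac12J(J+1)-f(f+1)]+(2f+1)c_2\delta_{J0}$. It contains every interaction with $f\le2$. For $f\ge3$, choose the $c_i$ to reproduce $g_{2f}$, $g_{2f-2}$ and $g_0$. Then
\begin{equation}\label{split}
H=H_{\rm sol}+\frac12\sum_{J=2,4,\dots,2f-4}\delta g_J\sum_M|A_{JM}|^2 .
\end{equation}
At $f=3$ the only remainder is $\delta g_2=(11g_2-18g_4+7g_6)/11$.

\section{Quantum lattice gas algorithm}

\subsection{Pair gate}

Let $\Pi$ be a real symmetric matrix such that $E=\Pi^2$ is a projector. Define
\begin{equation}
A=\varphi^{\rm T}\Pi\varphi,\quad \psi=E\varphi,\quad\tilde\psi=\Pi\varphi^*,\quad n=\psi^\dagger\psi,\quad
N=\psi\psi^\dagger-\tilde\psi\tilde\psi^\dagger .
\end{equation}
Since $\tilde\psi^\dagger\varphi=A$, the Hamiltonian $v|A|^2/2$ generates
\begin{equation}\label{paireq}
i\dot\varphi=vA\tilde\psi=v(nE-N)\varphi .
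\end{equation}
The derivatives of $\psi$ and $\tilde\psi$ are $-ivA\tilde\psi$ and $ivA^*\psi$, which give $\dot n=0$ and $\dot N=0$. So the generator in (\ref{paireq}) is constant in time.

The Hermitian matrix $N$ commutes with $E$, is traceless, and has rank at most two. Also ${\rm tr}\,N^2=2\Omega^2$, where $\Omega^2=n^2-|A|^2$. Hence $N^3=\Omega^2N$, and the exact evolution is the unitary matrix
\begin{equation}\label{gate}
U_{\Pi,v}(\tau)=\left[1+(e^{-ivn\tau}-1)E\right]
\left[1+i\,\frac{\sin v\Omega\tau}{\Omega}N+\frac{\cos v\Omega\tau-1}{\Omega^2}N^2\right],
\end{equation}
which is regular at $\Omega=0$.

For the singlet matrix $\Pi_{mm'}=(-1)^m\delta_{m,-m'}$, this is the solution of Ref.~\cite{SB}, written with a tri-idempotent generator in the manner of Ref.~\cite{Yepez}. The three terms of (\ref{Hsol}) Poisson commute, because $|S|^2$ and $\bm F^2$ are invariant under phase changes and rotations. Their joint evolution is therefore \cite{SB}
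\begin{equation}\label{Usol}
U_{\rm sol}(\tau)=e^{-i\tau(c_0\rho+c_1\bm F\cdot\bm f)}\,U_{\Pi,c_2}(\tau).
\end{equation}
The rotation is a known polynomial of degree $2f$ in $\bm F\cdot\bm f$ \cite{CFZ}.

\subsection{Collide operator for any spin}

Gates (\ref{gate}) acting on three or four levels generate the rest of the interaction. For an unordered pair $p=\{m,m'\}$, let $P_p=2\varphi_m\varphi_{m'}$ if $m\ne m'$ and $P_p=\varphi_m^2$ otherwise. Then $A_{JM}=\sum_pC^J_pP_p$, where $C^J_p$ is the Clebsch-Gordan coefficient and $p$ runs over pairs with sum $M$. Put $v_{pp'}=\sum_J\delta g_JC^J_pC^J_{p'}$ for pairs with equal sum, and $v_{pp'}=0$ otherwise. Completing squares in (\ref{split}) gives
\begin{equation}\label{squares}
H=H_{\rm sol}+\frac12\sum_{p<p'}v_{pp'}|P_p+P_{p'}|^2+H_{\rm d},\qquad
H_{\rm d}=\frac12\sum_p\Big(v_{pp}-\sum_{p'\ne p}v_{pp'}\Big)|P_p|^2 .
\end{equation}

Distinct pairs with equal sum share no level. Thus $P_p+P_{p'}=\varphi^{\rm T}\Pi\varphi$, where $\Pi$ exchanges the members of each pair and vanishes on the other levels. Its square is a projector, so (\ref{gate}) applies. The term $H_{\rm d}$ depends only on the populations $|\varphi_m|^2$. Its flow multiplies $\varphi_m$ by $\exp(-i\tau\,\partial H_{\rm d}/\partial|\varphi_m|^2)$.

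Let $U_1,\dots,U_k$ be the pair gates together with this diagonal gate. There are $O(f^3)$ pair gates, and 15 for $f=3$. Following the usual symmetric splitting \cite{MQ}, define
\begin{equation}\label{collide}
U_f(\tau)=U_1(\tfrac\tau2)\cdots U_k(\tfrac\tau2)\,U_{\rm sol}(\tau)\,U_k(\tfrac\tau2)\cdots U_1(\tfrac\tau2),
\end{equation}
with each factor evaluated on the spinor that enters it.

\stmt{Theorem 1}\textit{The map (\ref{collide}) is symplectic and time reversible, and conserves $\rho$ and $F_z$, for every $\tau$. Let $g=\max|g_J|$ and $\delta g=\max|\delta g_J|$. For $|\tau|\rho g\le1$, it differs from the contact flow by at most ${\rm const}\cdot|\tau|^3\rho^3g^2\,\delta g\,|\varphi|$, where the constant depends only on $f$.}

\pf Each factor is the exact flow of a Hamiltonian invariant under phase changes and rotations about $z$, and the product is palindromic. This gives the first statement. By homogeneity we may take $\rho=1$. The error is an analytic function of $\tau c_i$, $\tau\delta g_J$ and $\varphi$ on a compact set. It has no terms of degree below three in the couplings, since symmetric splitting is of second order. It also vanishes when all $\delta g_J=0$. Taylor's theorem gives the bound.\done

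On a fixed grid, let $U_\circ$ be the exact propagator of the discretized kinetic energy. Then $U_\circ(\tau/2)U_f(\tau)U_\circ(\tau/2)$ is a symmetric symplectic step of second order. It conserves total particle number and longitudinal magnetization. Yoshida's composition \cite{Yoshida} raises it to any even order and keeps these properties.

\section{Limits of closed-form evolution}

We now ask whether the contact flow can be solved exactly when $\delta g\ne0$. Treat $\chi=\varphi^*$ as an independent complex variable and absorb $-i$ into time:
\begin{equation}\label{cflow}
\dot\varphi=\partial H/\partial\chi,\qquad\dot\chi=-\partial H/\partial\varphi .
\end{equation}
Now $|A_{JM}|^2$ stands for $A_{JM}(\varphi)A_{JM}(\chi)$, and $\rho=\chi\cdot\varphi$. The phase space has dimension $D=2(2f+1)$.

Call the flow \emph{integrable} if, for some $j$, it is one of $j$ commuting vector fields that have $D-j$ common first integrals \cite{Bog}. The fields and the integrals are each required to be generically independent, and meromorphic in some neighborhood of $\varphi=\chi=0$. The case $H=0$ counts as integrable. The definition includes Liouville and noncommutative integrability, with integrals that are polynomial, rational, or real analytic near $\varphi=0$. The integrals need not share any symmetry of $H$.

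The family (\ref{Hsol}) is integrable in this sense. The Hamiltonian fields of $\rho^2$, $\bm F^2$ and $|S|^2$ commute. Let $j$ be their generic rank. Pass to the finite cover on which $|\bm F|$ and $\Omega=(\rho^2-|S|^2)^{1/2}$ are single valued. By (\ref{gate}) and (\ref{Usol}), the flows of $\rho$, $|\bm F|$ and $\Omega$ define a rational action of an algebraic torus there. Rosenlicht's theorem \cite{Ros} says that such an action, with generic orbits of dimension $j$, has $D-j$ independent rational invariants. The coefficients of their minimal polynomials over $\mathbb C(\varphi,\chi)$ supply the integrals.

\subsection{Galois criterion}

We use the Morales-Ramis theorem in its algebraic form \cite{MR,Casale}. Suppose a polynomial Hamiltonian has a complete set of independent rational integrals in involution. Take a nonstationary solution on an algebraic curve. Then the Galois group of the linearized equations, over the function field of the curve, has abelian identity component. Irregular singular points are allowed. Such a group is called virtually abelian.

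Our solutions will be algebraic only modulo the gauge scaling $(\varphi,\chi)\to(c\varphi,\chi/c)$, so that scaling must be divided out. Let $z$ be one component of $\varphi$ in a real orthonormal basis. Let $\zeta$ collect the ratios $\varphi_i/z$ of the other components and all the products $z\chi_i$. Then (\ref{cflow}) reads $\dot z=a(\zeta)z$, $\dot\zeta=V(\zeta)$, with $a$ and $V$ polynomial.

\stmt{Lemma 1}\textit{If the contact flow is integrable, the linearization of $\dot\zeta=V$ along any nonstationary algebraic trajectory has a virtually abelian Galois group.}

\pf First recall Ziglin's lemma \cite{Ziglin}. Give the coordinates nonnegative integer weights, and call the part of lowest weight of a function its leading part. If $I_1,\dots,I_k$ are independent, then suitable polynomials in them have $k$ independent leading parts. Indeed, the integer ${\rm ord}(dI_1\wedge\dots\wedge dI_k)-\sum_i{\rm ord}\,I_i$ is nonnegative, and is zero exactly when the leading parts are independent. If they are dependent, take a weighted homogeneous relation $P$ of least degree among them, involving $I_k$ say. Replacing $I_k$ by $P(I)$ lowers that integer, so the process ends.

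Following Ayoul and Zung \cite{AZ}, pass to the cotangent bundle. The commuting fields, viewed as functions linear in momentum, and the first integrals form $D$ independent functions in involution. They commute with the lifted Hamiltonian, which is homogeneous. Ziglin's lemma for the total degree therefore replaces them by rational functions with the same properties. In the new coordinates the lifted Hamiltonian is $a(\zeta)\pi_0+\pi\cdot V(\zeta)$, where $\pi_0$ is conjugate to $\log z$.

Apply the lemma to powers of $z$, so that $I_i=z^{k_i}R_i(\pi_0,\zeta,\pi)$. If some exponent, say $k_1$, is nonzero, replace the set by $\pi_0$ and the functions $I_i^{k_1}/I_1^{k_i}$ with $i>1$. These are in involution. They are independent because $\pi_0$ alone fails to commute with $I_1$. So we may assume that no integral contains $z$.

Finally apply the lemma to powers of $\pi_0$. The coefficients of the leading parts include $D-1$ independent rational integrals of $\pi\cdot V$ in involution. The Morales-Ramis theorem at $\pi=0$ gives the claim.\done

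\subsection{Two-component Bogoliubov equation}

Let $e,e',o,o'$ be real orthonormal spinors, and let $T$ be $f_x$ or $f_z$. Assume the following.
\begin{enumerate}
\item[(i)] $Te=c\,\alpha o$ and $Te'=c\,\beta o'$, with $c\neq0$ and $\alpha^2+\beta^2=1$.
\item[(ii)] The set $\varphi,\chi\in{\rm span}(e,e')$ is invariant under (\ref{cflow}), and the linearized flow along it preserves $\delta\varphi,\delta\chi\in{\rm span}(o,o')$.
\end{enumerate}
Consider the fields
\begin{equation}\label{trial}
\varphi=ze+we'+\epsilon(\beta Xo+\alpha Yo'),\qquad
\chi=we-ze'+\epsilon(\beta Yo-\alpha Xo').
\end{equation}
They have $\rho=\epsilon^2(\beta^2-\alpha^2)XY$ and $\chi\cdot T\varphi=O(\epsilon^2)$. Define $\omega$, $q$ and $h$ by
\begin{equation}\label{qh}
2w\,\omega=\left[\frac{\partial H}{\partial\varphi_e}+\frac{\partial H}{\partial\chi_{e'}}\right]_{\epsilon=0},\qquad
H-\omega\rho=\tfrac12q(z,w)+\epsilon^2h(z,w;X,Y)+O(\epsilon^3).
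\end{equation}
Subscripts denote components along $e$ and $e'$. We assume that the quartic form $q$ is not identically zero.

Remove the gauge factor $\exp\int\omega\,dt$ from the solution, so that the Hamiltonian becomes $H-\omega(t)\rho$. The choice of $\omega$ makes $\dot\chi_e=\dot\varphi_{e'}$. Conservation of $\rho$ then forces $\dot\chi_{e'}=-\dot\varphi_e$. This second relation shows that $z\omega$ is a polynomial, as $w\omega$ is, so $\omega$ is a quadratic form. The plane $\epsilon=0$ is now invariant. Its symplectic form is $2\,dw\wedge dz$, and so
\begin{equation}\label{base}
\dot z=\tfrac14\partial_wq,\qquad\dot w=-\tfrac14\partial_zq,\qquad \dot u=-z^2q(1,u),\quad u=w/z .
\end{equation}
Any level $q=\text{const}\ne0$ gives a nonstationary algebraic trajectory of $V$.

The variations in (ii) obey a four-dimensional linear Hamiltonian system. Rotational symmetry supplies the solution
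\begin{equation}
\sigma=(T\varphi;-T\chi)=c\,(\alpha z,\beta w;-\alpha w,\beta z).
\end{equation}
It moves in a \emph{fixed} plane $\Sigma$. The symplectic complement $\Sigma^\perp$ is exactly the set of variations in (\ref{trial}), and carries the form $dY\wedge dX$. The symplectic product with $\sigma$ is conserved, so the flow preserves $\sigma^\perp=\mathbb C\sigma\oplus\Sigma^\perp$. The induced flow on $\sigma^\perp/\mathbb C\sigma$ is obtained by projecting onto $\Sigma^\perp$ along $\Sigma$. Its Hamiltonian is the restriction to $\Sigma^\perp$, which is $h$. With $\bm y=(X,Y)^{\rm T}$, this gives
\begin{equation}\label{NVE}
\frac{d\bm y}{du}=-\frac{K(1,u)}{q(1,u)}\,\bm y,\qquad
K(z,w)=\begin{pmatrix}h_{XY}&h_{YY}\\-h_{XX}&-h_{XY}\end{pmatrix}.
\end{equation}

The corresponding variations of $\zeta$ are $\delta\varphi/z$ and $z\,\delta\chi$, in which the gauge factor cancels. Thus, after a finite extension of the coefficient field, (\ref{NVE}) is a subquotient of the system in Lemma 1. A finite extension does not change the identity component. So \emph{integrability forces the Galois group $G\subset{\rm SL}_2(\mathbb C)$ of (\ref{NVE}) over $\mathbb C(u)$ to be virtually abelian.}

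The entries of $K$ are quadratic forms. Equation (\ref{NVE}) can be written $d\bm y=-K\bm y\,(z\,dw-w\,dz)/q$, which is covariant under unimodular changes of $(z,w)$. Its only singular points on the sphere are the roots of $q$. Put $\lambda^2=-\det K$. At a simple root $u_i$ the exponents are $\pm\Delta_i/4$, where
\begin{equation}\label{Delta}
\Delta_i^2=16\lambda^2/(\partial_uq)^2\quad\text{at }(z,w)=(1,u_i).
\end{equation}
Say that $h$ has a \emph{fixed zero} if it vanishes for all $z,w$ at some $(X,Y)\neq0$. This is the same as a constant eigenvector of $K$.

\stmt{Lemma 2}\textit{Suppose that $h$ has no fixed zero and $G$ is virtually abelian.
(a) If $q$ has four simple roots, some $\Delta_i$ is rational. If moreover all $\Delta_i^2$ equal $\Delta^2$, then $30\Delta\in\mathbb Z$.
(b) If $q$ has two double roots, $\lambda$ vanishes at one of them.}

\pf There cannot be two solutions whose slopes $Y/X$ are rational and differ at every point of the sphere. To see this, represent the slopes by pairs of coprime binary forms, of degrees $d_1$ and $d_2$. Their determinant has degree $d_1+d_2$ and no zero. So both slopes are constant, which gives a fixed zero.

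(a) We may assume that no $\Delta_i$ is an integer and that $\infty$ is not a root. A monodromy-invariant line of solutions is spanned by
\begin{equation}\label{line}
\bm y=\prod_{i=1}^4(u-u_i)^{\pm\Delta_i/4}\,\bm P(u),\qquad \deg\bm P=-\sum_i(\pm\Delta_i/4).
\end{equation}
Here $\bm P$ is a polynomial vector without zeros, and $\bm P(u_i)$ is the eigenvector of the residue selected by the sign. The degree follows from regularity at $\infty$, and is positive because there is no fixed zero. Two such lines would have opposite signs at each root, so their slopes would differ everywhere. Hence there is at most one.

A proper algebraic subgroup of ${\rm SL}_2$ fixes a line, permutes two lines, or has projective image $A_4$, $S_4$ or $A_5$ \cite{Kovacic}.
\begin{itemize}
\item In the last case projective orders are at most five, so $30\Delta_i\in\mathbb Z$ for all $i$.
\item The second case cannot occur. The local monodromies have trace $2\cos(\pi\Delta_i/2)\ne0$, so they cannot exchange the lines, and both lines would be invariant.
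\item In the first case, suppose some $\Delta_i$ is not rational. Then $G$ contains a maximal torus. Since it fixes only one line, $G$ is the full triangular group, which is connected and nonabelian. So all $\Delta_i$ are rational. If they all equal $\pm\Delta$, then (\ref{line}) makes $\Delta$ an integer, contrary to assumption.
\end{itemize}

(b) Move the roots to $0$ and $\infty$, and suppose $\lambda\ne0$ at both. The system is $d\bm y/du=(K_-u^{-2}+K_0u^{-1}+K_+)\bm y$, where each of $K_\pm$ has two distinct eigenvalues. Over the formal Laurent series at $0$ it splits uniquely into two lines \cite{vdPS}. They carry different exponentials $e^{\pm{\rm const}/u}$ and reduce at $u=0$ to the eigenlines of $K_-$. The same holds at $\infty$.

The formal Galois group at $0$ is therefore a maximal torus. It embeds in $G$ \cite{vdPS}, so it is the identity component. Its two eigensolutions then have algebraic slopes. These can branch only at $0$ and $\infty$. They are Laurent series at $0$, so they are rational. They differ at ordinary points and at both singular points, which is impossible.\done

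\subsection{Spinor BEC models}

Let $e_0=|0\rangle$, and for $m>0$ let $e_m=(|m\rangle+|{-m}\rangle)/\sqrt2$ and $o_m=(|m\rangle-|{-m}\rangle)/\sqrt2$. The exchange $R:\varphi_m\leftrightarrow\varphi_{-m}$ is a symmetry of $H$, since it is a half turn about $x$ up to a phase.

\subsubsection{$f\ge3$ spinor BEC model}

Choose
\begin{equation}\label{plane1}
(e,e',o,o')=(e_0,e_f,e_1,e_{f-1}),\qquad T=f_x,\qquad \alpha^2=\frac{f+1}{f+2},\quad\beta^2=\frac1{f+2},
\end{equation}
with $\alpha,\beta>0$. Condition (i) follows from the matrix elements of $f_x$. The span of $e_0,e_f$ is the fixed space of $R$ and of the rotation by $2\pi/f$ about $z$. The span of $e_1,e_{f-1}$ is the $R$-even part of the levels $m\equiv\pm1\pmod f$. This gives (ii). On (\ref{trial}) we have $F_y=F_z=0$ and $\rho,F_x=O(\epsilon^2)$, so $c_0$ and $c_1$ drop out of (\ref{qh}).

Conservation of $F_z$ restricts the monomials of $H$ in the amplitudes along the $e_m$. Through order $\epsilon^2$, their indices must form two equal pairs or be $(0,f,1,f-1)$. Also, $H$ is unchanged by $(\varphi,\chi)\to(\chi,-\varphi)$, which sends $(z,w,X,Y)$ to $(w,-z,Y,-X)$. It follows that $\omega=[H(e_0)-H(e_f)]zw$, where $H(e_m)$ is the energy of the physical state $e_m$, and that
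\begin{subequations}\label{forms}
\begin{align}
q&=C(z^4+w^4)+2\Lambda z^2w^2,\\
h&=\kappa zwXY+\tfrac{\mu}{2}(z^2X^2+w^2Y^2)+\tfrac{\nu}{2}(w^2X^2+z^2Y^2).
\end{align}
\end{subequations}
The five numbers $C,\Lambda,\kappa,\mu,\nu$ are linear in the scattering lengths. They are read off by inserting (\ref{trial}) into (\ref{H}) and (\ref{qh}).

The roots of $q$ are simple when $C(\Lambda^2-C^2)\ne0$. At each root, $u^2+u^{-2}=-2\Lambda/C$ and $(\partial_uq)^2=16u^2(\Lambda^2-C^2)$. Since $\lambda^2=\kappa^2u^2-(\mu+\nu u^2)(\nu+\mu u^2)$, all four roots give
\begin{equation}\label{Df}
\Delta^2=\frac{\kappa^2-\mu^2-\nu^2+2\mu\nu\Lambda/C}{\Lambda^2-C^2}.
\end{equation}

\stmt{Theorem 2}\textit{Let $f\ge3$. Suppose that $C(\Lambda^2-C^2)\ne0$, that at least two of $\kappa$, $\mu+\nu$, $\mu-\nu$ are nonzero, and that $30\Delta\notin\mathbb Z$. Then the contact flow is not integrable. For each $f$, these conditions hold on an open dense set of scattering lengths of full measure.}

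\pf The coefficients of $zw$, $z^2+w^2$ and $z^2-w^2$ in $h$ are $\kappa XY$, $(\mu+\nu)(X^2+Y^2)/4$ and $(\mu-\nu)(X^2-Y^2)/4$. No two nonzero ones share a factor, so there is no fixed zero. Lemma 2(a) gives the first statement.

For the second it is enough to show two things: $\Delta^2$ is a nonconstant rational function, and two of the three linear forms are not identically zero. The conditions then fail only on a closed countable union of proper algebraic subsets.

We test this on the interactions
\begin{equation}\label{test}
2H=\sum_{M=-2}^2B_M(\varphi)B_M(\chi)+\gamma\,S(\varphi)S(\chi).
\end{equation}
Here $B_M$ is a common multiple of $A_{2M}$, with $B_{-M}(\varphi)=B_M(R\varphi)$ and
\begin{align}
B_0&=\sum_{m=-f}^f(-1)^mb_m\varphi_m\varphi_{-m},\qquad b_m=\frac{f(f+1)-3m^2}{6},\nonumber\\
B_1&=\frac1{\sqrt6}\sum_{m=0}^{f-1}(-1)^m(2m+1)\sqrt{(f-m)(f+m+1)}\;\varphi_{m+1}\varphi_{-m}.
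\end{align}
Put $s=(-1)^f$ and $k=\sqrt{f(f+1)/[12(f+2)]}$. On (\ref{trial}),
\begin{align}
B_0(\varphi)&=b_0z^2+sb_fw^2-\epsilon^2(b_1\beta^2X^2+sb_{f-1}\alpha^2Y^2),\nonumber\\
B_{\pm1}(\varphi)&=\epsilon k\,[zX-s(2f-1)wY]+O(\epsilon^2).
\end{align}
The amplitude $S$ is $B_0$ with every $b_m$ replaced by 1. The values at $\chi$ follow from $(z,w,X,Y)\to(w,-z,Y,-X)$. For $f\ge4$, $B_{\pm2}=O(\epsilon^2)$ does not contribute. Therefore
\begin{align}
C&=s(b_0b_f+\gamma),\qquad \Lambda=\tfrac12(b_0^2+b_f^2)+\gamma,\qquad
\kappa=\frac{f(4-4f+10f^3-f^4)}{24(f+2)},\nonumber\\
-s\mu&=\alpha^2b_0b_{f-1}+\beta^2b_1b_f+2k^2(2f-1)+\gamma,\qquad
-\nu=\alpha^2b_{f-1}b_f+\beta^2b_0b_1+\gamma .\label{five}
\end{align}
An integer root of $4-4f+10f^3-f^4$ must divide 4, and $f=4$ is not a root, so $\kappa\ne0$. The form $\mu+s\nu$ varies with $\gamma$. At $\gamma=-b_0b_f$ we have $C=0$, $\Lambda=f^4/8$, and
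\begin{align}
-s\mu&=\alpha^2b_0(b_{f-1}-b_f)+\beta^2b_f(b_1-b_0)+2k^2(2f-1)>0,\nonumber\\
-\nu&=\alpha^2b_f(b_{f-1}-b_0)+\beta^2b_0(b_1-b_f)>0,
\end{align}
because $b_m$ decreases from $b_0>0$ to $b_f<0$. So (\ref{Df}) has a pole there and is not constant.

For $f=3$ one must include
\begin{equation}
B_2=\sqrt{10}\,\varphi_3\varphi_{-1}-\sqrt{20}\,\varphi_2\varphi_0+\sqrt6\,\varphi_1^2 .
\end{equation}
The channels $M=\pm2$ add $\tfrac12(wX-4zY)(4wX-zY)$ to $h$. Together with (\ref{five}) this gives
\begin{equation}\label{five3}
C=5-\gamma,\quad\Lambda=\tfrac{41}8+\gamma,\quad\kappa=-\tfrac{159}{40},\quad\mu=\tfrac54+\gamma,\quad\nu=\tfrac{17}5-\gamma .
\end{equation}
Here $\kappa$ and $\mu+\nu$ never vanish, and
\begin{equation}\label{D1}
\Delta^2=1+\frac{40(1-\gamma)}{(1+16\gamma)(5-\gamma)}
\end{equation}
is not constant.\done

\subsubsection{$f=3$ spinor BEC model}

Every spin-3 interaction with $\delta g_2\ne0$ is a multiple of (\ref{test}), with $\gamma$ real, plus terms in $\rho^2$ and $\bm F^2$. Theorem 2 leaves infinitely many values of $\gamma$ undecided. They are removed by a second invariant plane,
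\begin{equation}
(e,e',o,o')=(e_1,e_3,o_1,o_3),\qquad T=f_z,\qquad(\alpha,\beta)=(1,3)/\sqrt{10}.
\end{equation}
The odd levels are the fixed space of the symmetry $\varphi_m\to-(-1)^m\varphi_m$, and $R$ separates the $e_m$ from the $o_m$. So (i) and (ii) hold. Now $F_x=F_y=0$, and $c_0$ and $c_1$ again drop out.

With $\varepsilon=\epsilon/\sqrt{10}$, the fields (\ref{trial}) are
\begin{equation}
\sqrt2\varphi_{\pm1}=z\pm3\varepsilon X,\quad\sqrt2\varphi_{\pm3}=w\pm\varepsilon Y,\quad
\sqrt2\chi_{\pm1}=w\pm3\varepsilon Y,\quad\sqrt2\chi_{\pm3}=-z\mp\varepsilon X .
\end{equation}
Introduce
\begin{equation}
p=z^2+w^2,\quad d=z^2-w^2,\quad\ell=2zw,\quad\xi=\frac{\sqrt{15}\,d+\ell}4,\quad\eta=\frac{d-\sqrt{15}\,\ell}4,
\end{equation}
so that $\xi^2+\eta^2=p^2$. At order zero, (\ref{qh}) gives
\begin{equation}
q=\gamma p^2-4\xi^2,\qquad\omega=-\xi .
\end{equation}
The amplitudes $B_{\pm1}$ vanish. The coefficients of $\varepsilon^2$ in the remaining terms of $8(H-\omega\rho)$ are
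\begin{align}
4B_0(\varphi)B_0(\chi)&:\quad(150z^2-106w^2)X^2+(150w^2-106z^2)Y^2,\nonumber\\
4\textstyle\sum_\pm B_{\pm2}(\varphi)B_{\pm2}(\chi)&:\quad168(w^2X^2+z^2Y^2)+176\,\ell XY+\sqrt{15}\,[84\,dXY-30\,\ell(X^2-Y^2)],\nonumber\\
4\gamma S(\varphi)S(\chi)&:\quad-40\gamma p\,(X^2+Y^2),\nonumber\\
-8\omega\rho&:\quad64\,\xi XY .
\end{align}
Their sum is $80h$, so
\begin{equation}\label{h2}
40h=(53-20\gamma)p\,(X^2+Y^2)+(22d-15\sqrt{15}\,\ell)(X^2-Y^2)+2(48\ell+25\sqrt{15}\,d)XY .
\end{equation}
The coefficients of $d$ and $\ell$ span $X^2-Y^2$ and $XY$. Hence there is no fixed zero for any $\gamma$. From (\ref{h2}),
\begin{equation}
400\lambda^2=11229\,\xi^2+4309\,\eta^2-1000\sqrt{15}\,\xi\eta-(53-20\gamma)^2p^2 .
\end{equation}
At a root of $q$ we have $p\ne0$, $\xi^2=\gamma p^2/4$ and $\eta^2=(4-\gamma)p^2/4$. With $r=-4\sqrt{15}\,\xi\eta/p^2$, this gives
\begin{equation}\label{lam}
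8\lambda^2/p^2=30+77\gamma-8\gamma^2+5r,\qquad r^2=15\gamma(4-\gamma).
\end{equation}
Also $(z\partial_w-w\partial_z)q=-16\xi\eta$. By Euler's identity, $(\partial_uq)^2=16\gamma(4-\gamma)p^2$ at a root. For $\gamma\ne0,4$ the roots are therefore simple, and
\begin{equation}\label{D2}
\Delta_i^2=\frac{30+77\gamma-8\gamma^2+5r}{8\gamma(4-\gamma)}.
\end{equation}

\stmt{Theorem 3}\textit{The spin-3 contact flow is integrable if and only if $11a_2-18a_4+7a_6=0$.}

\pf If the condition holds, then $H=H_{\rm sol}$, which is integrable. Suppose that it fails and that the flow is integrable.

\emph{Step 1: $0<\gamma<4$.} For $\gamma=0$ or $4$, the second plane has $q=-4\xi^2$ or $4\eta^2$, with two double roots. By (\ref{lam}), $8\lambda^2/p^2$ equals 30 or 210, respectively, at both roots. This contradicts Lemma 2(b). For other $\gamma$, Lemma 2(a) makes (\ref{D2}) rational at some root, so $r\in\mathbb Q(\gamma)$. In particular $r$ is real, and $0<\gamma<4$.

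\emph{Step 2: $\gamma$ and $r$ are rational.} In this range (\ref{five3}) satisfies the first two hypotheses of Theorem 2. So the number $\Delta$ of (\ref{D1}) obeys $30\Delta\in\mathbb Z$. Put $\theta=\Delta^2-1$, a rational number with $\theta\ge-1$. Since $(1+16\gamma)(5-\gamma)>5$, we also have $\theta<8$. Now $\gamma$ is a root of the rational polynomial
\begin{equation}
Q(x)=\theta(1+16x)(5-x)-40(1-x),\qquad Q(0)=5\theta-40<0<65\theta+120=Q(4).
\end{equation}
If $\gamma$ were irrational, its conjugate $\gamma'$ would be the other root of $Q$. By the sign change, $\gamma'$ would be real and outside $[0,4]$. The conjugate of $r$ would then be a real number with square $15\gamma'(4-\gamma')<0$. So $\gamma$ is rational, and so is $r$.

\emph{Step 3: no rational value is possible.} Write $r/\gamma=x/y$ with $x,y$ coprime nonzero integers. Then $\gamma=60y^2/(x^2+15y^2)$, and (\ref{D1}) becomes
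\begin{equation}
\Delta^2=\frac{9\,(x^4+82x^2y^2-275y^4)}{(x^2+3y^2)(x^2+975y^2)}.
\end{equation}
Modulo $x^2+3y^2$, the bracket in the numerator is $-512y^4$, and $y$ is invertible. Since $900\Delta^2$ is an integer, $x^2+3y^2$ divides $8100\cdot512$. For coprime $x$ and $y$, this number is never divisible by 5, 8 or 9. So it divides 12, which leaves $(x^2,y^2)=(1,1)$ or $(9,1)$. These give $\Delta^2=-27/61$ and $\Delta^2=17/41$. Neither is the square of a rational number.\done

Two consequences bear on the design of collide operators.

First, the operators of Refs.~\cite{Yepez,SB} are finite products of factors $e^{-i\tau L}$, with matrices $L$ polynomial in the initial $\varphi$ and $\varphi^*$. An exact formula of that kind would continue to independent $(\varphi,\chi)$ and be entire in time. But by (\ref{base}), $u$ reaches a simple root of $q$ in finite complex time, and there the gauge-invariant product $\varphi_e\chi_{e'}=-z^2$ diverges. So no such formula exists for $f\ge3$ when $C(\Lambda^2-C^2)\ne0$. For $f=3$ none exists when $\delta g_2\ne0$, because the first plane has multiple roots only at $\gamma=5,-1/16$ and the second only at $\gamma=0,4$.

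Second, the gates in (\ref{collide}) single out the $z$ axis, so $F_x$ and $F_y$ are conserved only to the order of the method. By Theorem 3, the integrable spin-3 interactions of the form (\ref{H}) make up a hyperplane. An interaction off that hyperplane is not a sum of them. Every splitting of it into integrable, phase-invariant real quartic terms must therefore break rotational symmetry.

\section{Conclusion}

The closed-form collide operator has been extended from spin 2 to the complete contact interaction at every integer spin. It is unitary and symplectic at any coupling strength, and it is exact whenever only the density, spin-density and singlet-pair terms are present. At spin 3 this is the whole integrable family. At every higher spin the contact flow is nonintegrable for almost all scattering lengths, and Theorem 2 gives a finite sufficient test for a given atom.

For $f\ge4$, whether the exceptional set of Theorem 2 contains integrable interactions other than (\ref{Hsol}) is not decided here. The theorems concern integrals that are meromorphic near zero density. They do not exclude merely smooth integrals, and they do not measure the size of any chaotic region. No simulations were performed, so the practical cost of (\ref{collide}) relative to nonsymplectic integrators remains to be assessed.

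\end{document}
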